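\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\pdim}{pdim}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tw}{\widetilde{\omega}}

\title[Indicators without the Drinfeld center]{Frobenius-Schur indicators of group-theoretical categories without the Drinfeld center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Shimizu's formula for the Frobenius-Schur indicators of the regular representation of a group-theoretical category. It works directly with the rotation operator that defines the indicators, and uses no Drinfeld center, braiding or twist. We also give a short proof of his divisibility theorem for these indicators, in a slightly more general form.
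\end{abstract}

\maketitle

\section{Introduction}

In \cite{NS1}, Ng and Schauenburg attached to every object $V$ of a linear pivotal category a sequence of Frobenius-Schur indicators $\nu_n(V)$, the traces of a rotation operator on $\Hom(\unit, V^{\otimes n})$. For a pivotal fusion category $\cC$, Shimizu \cite{Sh} considered the numbers
\[
  \nu_n(\cC) = \sum_{V \in \Irr(\cC)} \nu_n(V) \pdim(V).
\]
When $\cC$ is the module category of a semisimple Hopf algebra, they are the indicators of the regular representation. His computations and his divisibility results rest on the following formula for a group-theoretical category \cite[Theorem~4.1]{Sh}:
\begin{equation}
  \label{eq:main}
  \nu_n\bigl(\cC(\Gamma, \omega, F, \alpha)\bigr) = \sum_{g \in \Gamma} \tw_n(g),
  \quad \text{where} \quad
  \tw_n(g) = \delta_{g^n, 1} \prod_{k = 1}^{n - 1} \omega(g, g^k, g).
\end{equation}

The proof in \cite{Sh} goes through the Drinfeld center. It needs M\"uger's results on the center and its induction functor \cite{Mu2}, and the theorem of Ng and Schauenburg that expresses indicators by the twist of the center \cite[Theorem~4.1]{NS2}. It also needs a braided equivalence between the centers of $\cC(\Gamma, \omega, F, \alpha)$ and $\mathbf{Vec}_\omega^\Gamma$ \cite{Sc1, Na}, together with the fact that this equivalence preserves the twists. Schauenburg's later formula for the indicators of the simple objects \cite{Sc2} is also obtained from the center. The right-hand side of \eqref{eq:main} is an invariant of a lens space \cite{AC}, and so the formula is also related to the Morita invariance of state sums, which has been established by other methods \cite{Mu1, FGJS}.

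In this paper, we derive \eqref{eq:main} from the definition of the indicators. The category $\cC(\Gamma, \omega, F, \alpha)$ consists of the bimodules over a twisted group algebra $A$ in $\mathbf{Vec}_\omega^\Gamma$. We observe that its rotation operator is a restriction of that of $\mathbf{Vec}_\omega^\Gamma$. Naturality of the rotation then gives
\begin{equation}
  \label{eq:induced}
  \nu_n(A \otimes Z) = \nu_n(Z)
\end{equation}
for every right $A$-module $Z$, where the left-hand side is computed in bimodules and the right-hand side in graded vector spaces. For a suitable $Z$, the graded space $Z$ has dimension one in every degree and $A \otimes Z$ is the regular object. Then \eqref{eq:induced} is \eqref{eq:main}.

The closest earlier work is that of Li \cite{Li}, who proved \eqref{eq:induced} for the duals of an arbitrary spherical fusion category. He defines the left-hand side through the center, and he computes it by describing the induction functor as an end. Thus our contribution is the direct proof of \eqref{eq:induced}, and not the identity itself. Two of our tools are also known: the description of pivotal structures by rotations, which we take from Boyarchenko and Drinfeld \cite{BD}, and the pivotal structure on bimodules over a symmetric separable Frobenius algebra (see \cite{Mu1, CR}). We prove both in the form that we need. Apart from the standard fact that $\cC(\Gamma, \omega, F, \alpha)$ is a fusion category, the proof of \eqref{eq:main} assumes only textbook properties of duals and dimensions.

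The plan is as follows. Section~\ref{sec:prelim} fixes notation and rewrites the definitions in terms of rotations. Section~\ref{sec:GT} proves \eqref{eq:main}. Section~\ref{sec:frobenius}, which is not needed for that proof, treats the divisibility theorem \cite[Theorem~6.6]{Sh}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Pivotal categories}

Our reference for fusion categories is \cite{EGNO}, and the base field is $\CC$. In a tensor product of morphisms, an object stands for its identity. Associativity and unit constraints are omitted by coherence, except where we compute with elements.

Let $\cC$ be a fusion category. The left dual of $V$ is written $V^*$, with morphisms $b_V\colon \unit \to V \otimes V^*$ and $d_V\colon V^* \otimes V \to \unit$. By a \emph{form} on $X$ we mean a morphism $X \to \unit$. Every form on $W \otimes V$ equals $d_V (h \otimes V)$ for a unique $h\colon W \to V^*$. A natural isomorphism $j\colon \id \to (-)^{**}$ therefore gives linear maps
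\[
  \tau_{W, V}\colon \Hom(W \otimes V, \unit) \to \Hom(V \otimes W, \unit),
  \qquad d_V (h \otimes V) \mapsto d_{V^*} (j_V \otimes h).
\]
We call $\tau$ the \emph{rotation}; it moves the last factor to the front. It is natural, that is,
\[
  \tau\bigl(\phi\,(s \otimes t)\bigr) = \tau(\phi)\,(t \otimes s).
\]
Recall that $j$ is a \emph{pivotal structure} if it is monoidal. The next lemma is essentially contained in \cite{BD}.

\begin{lemma}
  \label{lem:rotation}
  Every natural family of linear isomorphisms $\tau_{W, V}$ comes from a unique $j$. This $j$ is a pivotal structure if and only if
  \begin{equation}
    \label{eq:axiom}
    \tau_{U, V \otimes W} = \tau_{W \otimes U, V} \, \tau_{U \otimes V, W}
  \end{equation}
  for all $U, V, W$. In that case, $\tau_{\unit, V} = \id$ and $\tau_{W, V} \, \tau_{V, W} = \id$.
\end{lemma}

\begin{proof}
  Duality identifies the source of $\tau_{W, V}$ with $\Hom(V^{**}, W^*)$ and its target with $\Hom(V, W^*)$. The rotation defined by $j$ then becomes composition with $j_V$, so the first claim is the Yoneda lemma.

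  By naturality in $U$, it suffices to test \eqref{eq:axiom} for $U = W^* \otimes V^*$ on the form $d_{V \otimes W} = d_W (W^* \otimes d_V \otimes W)$. The left-hand side sends it to $d_U (j_{V \otimes W} \otimes U)$. The right-hand side sends it first to $\tau(d_W) \otimes d_V$, and then to
  \[
    \tau(d_V) \bigl(V \otimes \tau(d_W) \otimes V^*\bigr) = d_U (j_V \otimes j_W \otimes U).
  \]
  Hence \eqref{eq:axiom} means that $j_{V \otimes W} = j_V \otimes j_W$. If this holds, then $j_\unit = \id$, which gives $\tau_{\unit, V} = \id$. The last identity is \eqref{eq:axiom} with $U = \unit$.
\end{proof}

Now let $j$ be pivotal, so that $j_{V^*} = (j_V^{-1})^*$. The pivotal trace of $u\colon V \to V$ is $\ptr(u) = d_{V^*} (j_V u \otimes V^*) b_V$, and $\pdim(V) = \ptr(\id_V) = \tau(d_V) b_V$. More generally, for any $b\colon \unit \to V \otimes W$ and $d\colon W \otimes V \to \unit$,
\begin{equation}
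  \label{eq:dim}
  (V \otimes d)(b \otimes V) = \id_V \quad \text{implies} \quad \tau(d)\, b = \pdim(V).
\end{equation}
Indeed, if $d = d_V (h \otimes V)$, then the hypothesis says that $(V \otimes h) b = b_V$, while $\tau(d) = \tau(d_V)(V \otimes h)$.

The structure $j$ is \emph{spherical} if $\ptr(u) = \ptr(u^*)$ for all $u$, or equivalently, if $\pdim(V) = \pdim(V^*)$ for all simple $V$. Suppose that all simple objects have positive pivotal dimension. Then $\pdim$ is the Frobenius-Perron dimension, since that is the only positive character of the Grothendieck ring. It is invariant under duality, and so $j$ is spherical \cite[\S\S 3.3, 4.7]{EGNO}. Such a $j$ is called the \emph{canonical} pivotal structure.

\subsection{Frobenius-Schur indicators}

Following \cite{NS1}, define
\[
  E_{V, W}\colon \Hom(\unit, V \otimes W) \to \Hom(\unit, W \otimes V),
  \qquad (V \otimes k) b_V \mapsto (k \otimes j_V^{-1}) b_{V^*},
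\]
where $k\colon V^* \to W$. For $n \ge 1$, the indicator $\nu_n(V)$ is the trace of $E_{V, V^{\otimes (n - 1)}}$. If $V$ is simple, rescaling $j_V$ by $\lambda$ multiplies $\nu_n(V)$ by $\lambda^{-1}$ and $\pdim(V)$ by $\lambda$. Hence any pivotal structure may be used to compute $\nu_n(\cC)$.

\begin{lemma}
  \label{lem:forms}
  If $j$ is spherical, then $\nu_n(V)$ is the trace of $\tau^{(n)}_V := \tau_{V^{\otimes (n - 1)}, V}$ on $\Hom(V^{\otimes n}, \unit)$. Moreover, $\nu_n(V \oplus V') = \nu_n(V) + \nu_n(V')$.
\end{lemma}

\begin{proof}
  Let $\phi = d_V (h \otimes V)$ and $f = (V \otimes k) b_V$, and write $h k = u^*$ with $u\colon V \to V$. Then
  \[
    \tau(\phi) f = d_{V^*} (j_V \otimes u^*) b_V = \ptr(u),
    \qquad
    \phi \, E_{V, W}(f) = d_V (u^* \otimes j_V^{-1}) b_{V^*} = \ptr(u^*).
  \]
  Composition pairs $\Hom(X, \unit)$ and $\Hom(\unit, X)$ perfectly, by semisimplicity. So $\tau_{W, V}$ is the transpose of $E_{V, W}$, which proves the first claim.

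  The space of forms on $(V \oplus V')^{\otimes n}$ is a direct sum indexed by the words of length $n$ in the letters $V$ and $V'$. The rotation shifts these words cyclically, and so only the two constant words contribute to its trace.
\end{proof}

\subsection{Graded vector spaces}

Let $\Gamma$ be a finite group and $\omega \in Z^3(\Gamma, \CC^\times)$ a normalized cocycle. We write $\cV = \mathbf{Vec}_\omega^\Gamma$ for the category of finite-dimensional graded spaces $X = \bigoplus_{g \in \Gamma} X_g$. Its associator is
\[
  (x \otimes y) \otimes z \mapsto \omega(|x|, |y|, |z|) \, x \otimes (y \otimes z),
\]
where $|x|$ is the degree of $x$. Let $\CC_g$ be a line placed in degree $g$. We give $\cV$ its canonical pivotal structure, for which $\pdim = \dim_\CC$. From now on, $\tau$ denotes the rotation of $\cV$.

For nonzero $v \in \CC_g$ and $w \in \CC_{g^{-1}}$, the maps given by $b(1) = v \otimes w$ and $d(w \otimes v) = \omega(g, g^{-1}, g)^{-1}$ satisfy the hypothesis of \eqref{eq:dim}. Thus $\tau(d)(v \otimes w) = 1$. By linearity and naturality, every form $\phi$ on a tensor product satisfies
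\begin{equation}
  \label{eq:tau}
  \tau(\phi)(v \otimes w) = \omega(g, g^{-1}, g) \, \phi(w \otimes v)
  \qquad (|v| = g, \ |w| = g^{-1}).
\end{equation}
This yields the following formula of Ng and Schauenburg \cite[Proposition~7.1]{NS3}.

\begin{lemma}
  \label{lem:pointed}
  $\nu_n(\CC_g) = \tw_n(g)$.
\end{lemma}

\begin{proof}
  Put $V = \CC_g$, and bracket its powers as $V^{\otimes n} = V \otimes V^{\otimes (n - 1)}$. The space of forms on $V^{\otimes n}$ is zero if $g^n \ne 1$, and is a line otherwise. To apply $\tau_V^{(n)}$, we first compose with the rebracketing $V^{\otimes (n - 1)} \otimes V \to V^{\otimes n}$, which contributes $\prod_{k = 1}^{n - 2} \omega(g, g^k, g)$. We then apply \eqref{eq:tau}, which contributes $\omega(g, g^{n - 1}, g)$.
\end{proof}

\section{Group-theoretical categories}
\label{sec:GT}

\subsection{The twisted group algebra}

Let $F$ be a subgroup of $\Gamma$, and let $\alpha$ be a $2$-cochain on $F$ whose coboundary is the restriction of $\omega$. Then $A = \bigoplus_{x \in F} \CC_x$ is an algebra in $\cV$ with structure constants $\alpha(x, y) \in \CC^\times$. Its bimodules in $\cV$ form the fusion category $\cC = \cC(\Gamma, \omega, F, \alpha)$, with tensor product $\otimes_A$ and unit object $A$ \cite[\S 9.7]{EGNO}.

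We write $\mu$ and $\eta$ for the multiplication and the unit of $A$, and $l_M$ and $r_M$ for left and right actions on $M$. Let $\varepsilon\colon A \to \unit$ be the form with $\varepsilon \eta = \id$. Fix a set $T$ of representatives of the cosets $gF$ such that $1 \in T$, and put $M_T = \bigoplus_{t \in T} M_t$.

\begin{lemma}
  \label{lem:algebra}
  Let $M$ be a right $A$-module in $\cV$.
  \begin{enumerate}
  \item[(a)] The action $M_T \otimes A \to M$ is an isomorphism of right modules.
  \item[(b)] The map $f \mapsto \varepsilon f$ is a bijection from the right module maps $M \to A$ onto the forms on $M$.
  \item[(c)] If $M$ is a bimodule, then a right module map $f\colon M \to A$ is a bimodule map if and only if $\psi = \varepsilon f$ satisfies $\tau_{M, A}(\psi\, r_M) = \psi\, l_M$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) Nonzero elements of $A_x$ and $A_{x^{-1}}$ act by maps $M_g \to M_{gx}$ and $M_{gx} \to M_g$. Both composites are nonzero scalars, so these maps are bijective.

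  (b) By (a), a right module map $M \to A$ is the same as a graded map $M_T \to A$. Since $T \cap F = \{1\}$, this is a linear map $M_1 \to A_1 \cong \CC$, that is, a form on $M$.

  (c) For $v \in A_x$ and $w \in A_{x^{-1}}$, associativity reads $(v w) v = \omega(x, x^{-1}, x) \, v (w v)$. Hence $\varepsilon(v w) = \omega(x, x^{-1}, x) \, \varepsilon(w v)$, which by \eqref{eq:tau} means that $\tau(\varepsilon \mu) = \varepsilon \mu$. It follows that
  \[
    \tau(\psi\, r_M) = \tau\bigl(\varepsilon \mu (f \otimes A)\bigr) = \varepsilon \mu (A \otimes f).
  \]
  The condition in (c) therefore says that the right module maps $\mu (A \otimes f)$ and $f l_M$ from $A \otimes M$ to $A$ agree after composition with $\varepsilon$. By (b), this holds if and only if they are equal.
\end{proof}

\subsection{Rotation of bimodules}

We use $\pi$ for each of the projections from a tensor product in $\cV$ onto the corresponding tensor product over $A$. To a morphism $f\colon M \otimes_A \dots \otimes_A N \to A$ of $\cC$ we attach the form
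\[
  \widehat{f} = \varepsilon f \pi\colon M \otimes \dots \otimes N \to \unit
\]
in $\cV$. It determines $f$, by Lemma~\ref{lem:algebra}~(b).

\begin{lemma}
  \label{lem:pivotal}
  There is a pivotal structure on $\cC$ whose rotation $\sigma$ satisfies
  \begin{equation}
    \label{eq:sigma}
    \widehat{\sigma(f)} = \tau(\widehat{f}\,) \qquad (f\colon M \otimes_A N \to A).
  \end{equation}
\end{lemma}

\begin{proof}
  Call a form $\phi$ on $M \otimes N$ \emph{balanced} if $\phi (r_M \otimes N) = \phi (M \otimes l_N)$, that is, if it factors through $\pi$. Apply Lemma~\ref{lem:algebra}~(b) and (c) to $M \otimes_A N$, and compose the condition in (c) with the epimorphism $A \otimes \pi$. We find that $\phi = \widehat{f}$ for some $f$ if and only if $\phi$ is balanced and
  \[
    \tau_{M \otimes N, A}\bigl(\phi (M \otimes r_N)\bigr) = \phi (l_M \otimes N).
  \]
  Now apply the bijection $\tau_{A \otimes M, N}$ to this equation. By \eqref{eq:axiom} and naturality, it becomes
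  \[
    \tau(\phi) (r_N \otimes M) = \tau(\phi) (N \otimes l_M).
  \]
  Thus the forms $\widehat{f}$ are exactly those $\phi$ for which both $\phi$ and $\tau(\phi)$ are balanced.

  Since $\tau_{N, M} \, \tau_{M, N} = \id$, this description is invariant under $\tau$. So \eqref{eq:sigma} defines a natural family of linear isomorphisms $\sigma_{M, N}$. By naturality of $\tau$ with respect to the projections, \eqref{eq:sigma} remains valid when $M$ and $N$ are themselves tensor products over $A$ and the hat is taken with respect to all the factors. Therefore $\sigma$ inherits \eqref{eq:axiom} from $\tau$, and Lemma~\ref{lem:rotation} applies.
\end{proof}

\begin{lemma}
  \label{lem:dimension}
  For this pivotal structure, $\pdim(M) = \dim_\CC M_T$ for every $M \in \cC$. In particular, it is the canonical one, and it is spherical.
\end{lemma}

\begin{proof}
  Let $N$ be the left dual of $M$ in $\cC$, with morphisms $b\colon A \to M \otimes_A N$ and $d\colon N \otimes_A M \to A$. Let $i\colon U \to M$ be the inclusion of $U = M_T$. By Lemma~\ref{lem:algebra}~(a), the map $\pi (i \otimes N)\colon U \otimes N \to M \otimes_A N$ is an isomorphism. Hence $b \eta = \pi (i \otimes N) b'$ for some $b'\colon \unit \to U \otimes N$.

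  Restrict the identity $(M \otimes_A d)(b \otimes_A M) = \id_M$ to $U$, and identify its target $M$ with $U \otimes A$. This gives
  \[
    \bigl(U \otimes d \pi (N \otimes i)\bigr)(b' \otimes U) = U \otimes \eta.
  \]
  Composing with $U \otimes \varepsilon$, we obtain $(U \otimes d')(b' \otimes U) = \id_U$ for $d' = \widehat{d}\,(N \otimes i)$. Now \eqref{eq:sigma}, naturality and \eqref{eq:dim} give
  \[
    \pdim(M) = \varepsilon \, \sigma(d) \, b \, \eta
    = \tau(\widehat{d}\,) (i \otimes N) \, b' = \tau(d') \, b' = \dim_\CC U. \qedhere
  \]
\end{proof}

\subsection{The formula}

By Lemma~\ref{lem:forms}, we may now compute indicators in $\cC$ with $\sigma$, and in $\cV$ with $\tau$.

\begin{proposition}[cf.\ \cite{Li}]
  \label{prop:induced}
  Let $Z$ be a right $A$-module in $\cV$. The $n$-th indicator of $A \otimes Z \in \cC$ is equal to the $n$-th indicator of $Z \in \cV$.
\end{proposition}

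\begin{proof}
  Put $M = A \otimes Z$ and $\iota = \eta \otimes Z\colon Z \to M$, and consider
  \[
    \Phi\colon \Hom_\cC(M^{\otimes_A n}, A) \to \Hom_\cV(Z^{\otimes n}, \unit),
    \qquad f \mapsto \widehat{f} \, \iota^{\otimes n} = \varepsilon f \pi \iota^{\otimes n}.
  \]
  The bimodule $M^{\otimes_A n}$ is isomorphic to $A \otimes Z^{\otimes n}$, with $A$ acting on the two outer factors, in such a way that $\pi \iota^{\otimes n}$ becomes $\eta \otimes Z^{\otimes n}$. Hence $f \mapsto f \pi \iota^{\otimes n}$ is a bijection onto the right module maps $Z^{\otimes n} \to A$. By Lemma~\ref{lem:algebra}~(b), $\Phi$ is bijective.

  For $n \ge 2$, equation \eqref{eq:sigma} and naturality give
  \[
    \Phi\bigl(\sigma_M^{(n)} f\bigr) = \tau_M^{(n)}(\widehat{f}\,) \, \iota^{\otimes n}
    = \tau_Z^{(n)}\bigl(\widehat{f} \, \iota^{\otimes n}\bigr) = \tau_Z^{(n)} \Phi(f).
  \]
  For $n = 1$, both rotations are identities. In either case they are conjugate, and so they have the same trace.
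\end{proof}

\begin{theorem}
  \label{thm:main}
  For every group-theoretical category $\cC = \cC(\Gamma, \omega, F, \alpha)$ and every $n \ge 1$,
  \[
    \nu_n(\cC) = \sum_{g \in \Gamma} \delta_{g^n, 1} \prod_{k = 1}^{n - 1} \omega(g, g^k, g).
  \]
\end{theorem}

\begin{proof}
  Take $Z = \bigoplus_{t \in T} \CC_t \otimes A$. As an object of $\cV$, it is $\bigoplus_{g \in \Gamma} \CC_g$. For $V \in \cC$ we have
  \[
    \Hom_\cC(A \otimes Z, V) \cong \bigoplus_{t \in T} \Hom_\cV(\CC_t, V) \cong V_T.
  \]
  By Lemma~\ref{lem:dimension}, each simple $V$ thus occurs in $A \otimes Z$ with multiplicity $\pdim(V)$. Additivity, Proposition~\ref{prop:induced} and Lemma~\ref{lem:pointed} give
  \[
    \nu_n(\cC) = \nu_n(A \otimes Z) = \nu_n(Z) = \sum_{g \in \Gamma} \tw_n(g). \qedhere
  \]
\end{proof}

\section{Frobenius theorem}
\label{sec:frobenius}

For a finite group $G$, put $G[m] = \{ g \in G \mid g^m = 1 \}$. The classical theorem of Frobenius states that $\gcd(m, |G|)$ divides $|G[m]|$; see \cite{IR}. Shimizu proved a partial analogue for $\nu_n(\cC)$ by adapting the argument of \cite{IR}, and we follow the same scheme. We shorten it by treating one prime at a time, and by reading off the properties of $\tw_n$ from the rotation instead of from the cohomology of cyclic groups.

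As in \cite{Sh}, let $c(\omega)$ be the least common multiple of the orders of the classes $[\omega|_C] \in H^3(C, \CC^\times)$, where $C$ runs over the cyclic subgroups of $\Gamma$. The facts in the following lemma appear in \cite{AC} and \cite[\S\S 4, 6]{Sh}.

\begin{lemma}
  \label{lem:omega}
  The function $\tw_n$ is a class function. For $g \in \Gamma[n]$ and $a \ge 1$,
  \[
    \tw_{an}(g) = \tw_n(g)^a, \qquad
    \tw_n(g^a) = \tw_n(g)^{a^2}, \qquad
    \tw_n(g)^{\gcd(n, c(\omega))} = 1.
  \]
\end{lemma}

\begin{proof}
  By \eqref{eq:axiom}, rotating $a$ factors at once is the same as rotating one factor $a$ times. Hence rotation by one factor, from forms on $(V \otimes W)^{\otimes n}$ to forms on $(W \otimes V)^{\otimes n}$, intertwines $\tau^{(n)}_{V \otimes W}$ and $\tau^{(n)}_{W \otimes V}$. By Lemma~\ref{lem:pointed}, $\tw_n(x y) = \tw_n(y x)$ for all $x, y \in \Gamma$.

  Since $\omega$ is normalized, $\tw_n(g) = \prod_{k = 0}^{n - 1} \omega(g, g^k, g)$. The factors have period $n$ in $k$, which gives the first identity. For $V = \CC_g$, the equality $\tau^{(n)}_{V^{\otimes a}} = (\tau_V^{(an)})^a$ gives $\tw_n(g^a) = \tw_{an}(g)^a$, and the second identity follows.

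  Finally, $\tw_n(g)^n = 1$ because $(\tau_V^{(n)})^n = \tau_{\unit, V^{\otimes n}} = \id$. The restriction of $\omega^{c(\omega)}$ to $\langle g \rangle$ is the coboundary of some $\beta$, so that
  \[
    \tw_n(g)^{c(\omega)} = \prod_{k = 0}^{n - 1}
    \frac{\beta(g^k, g) \, \beta(g, g^{k + 1})}{\beta(g^{k + 1}, g) \, \beta(g, g^k)} = 1. \qedhere
  \]
\end{proof}

Below, $\cC = \cC(\Gamma, \omega, F, \alpha)$, $n$ is a divisor of $|\Gamma|$, and $d = \gcd(n, c(\omega))$. Divisibility is meant in the ring of algebraic integers.

\begin{theorem}
  \label{thm:frobenius}
  Let $p$ be a prime with $p^2 \nmid d$, and write $n = p^k q$ with $k \ge 1$ and $p \nmid q$. Then $\nu_n(\cC)$ is divisible by $p^k$ if $p = 2$ or $p \nmid d$, and by $p^k / \sqrt{p}$ otherwise.
\end{theorem}

\begin{proof}
  Choose $u \ge 1$ with $u \equiv 0 \pmod{p^k}$ and $u \equiv 1 \pmod{q}$. For $g \in \Gamma[n]$, the $p'$-part of $g$ is $g^u$. By Lemma~\ref{lem:omega}, the $p'$-part of the root of unity $\tw_n(g)$ is $\tw_n(g)^{u^2} = \tw_n(g^u)$, and its $p$-part $\zeta_g$ satisfies $\zeta_g^p = 1$. Theorem~\ref{thm:main} gives
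  \[
    \nu_n(\cC) = \sum_{g \in \Gamma[n]} \tw_n(g^u) + \sum_{g \in \Gamma[n]} \tw_n(g^u) (\zeta_g - 1).
  \]

  The elements of $\Gamma[n]$ with a given $p'$-part $y \in \Gamma[q]$ are the products $x y$ with $x \in C_\Gamma(y)[p^k]$. So the conjugacy class of $y$ contributes
  \[
    \tw_n(y) \cdot |\Gamma : C_\Gamma(y)| \cdot |C_\Gamma(y)[p^k]|
  \]
  to the first sum. This is divisible by $p^k$, by the classical theorem and because $p^k$ divides $|\Gamma|$.

  Only elements with $\zeta_g \ne 1$ matter in the second sum, and there are none if $p \nmid d$. Such an element has order divisible by $p^k$. Otherwise $g \in \Gamma[n/p]$, and $\tw_n(g) = \tw_{n/p}(g)^p$ would have order prime to $p$, since $\tw_{n/p}(g)^d = 1$ and $p^2 \nmid d$. Therefore the group
  \[
    \{ a \in (\mathbb{Z}/n\mathbb{Z})^\times \mid a \equiv 1 \ (\mathrm{mod}\ q) \} \cong (\mathbb{Z}/p^k\mathbb{Z})^\times
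  \]
  acts freely on these elements by $g \mapsto g^a$. It fixes $g^u$ and replaces $\zeta_g$ by $\zeta_g^{a^2}$. The orbit of $g$ thus contributes
  \[
    \tw_n(g^u) \, p^{k - 1} (S - p), \qquad \text{where} \quad S = \sum_{a = 0}^{p - 1} \zeta_g^{a^2}.
  \]
  The quadratic Gauss sum $S$ is zero if $p = 2$, and satisfies $S^2 = \pm p$ if $p$ is odd. The theorem follows.
\end{proof}

The divisors obtained for different primes are coprime, which gives the next statement. The case where $d$ is a prime is \cite[Theorem~6.6]{Sh}.

\begin{corollary}
  If $d$ is square-free and $d'$ is its odd part, then $\nu_n(\cC)$ is divisible by $n / \sqrt{d'}$.
\end{corollary}

\end{document}
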